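# CRITICALLY FINITE POLYNOMIAL ENDOMORPHISMS OF $\mathbf C^2$ WITH NO ONE-DIMENSIONAL FACTOR

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

A polynomial mapping $f:\mathbf C^k\to\mathbf C^k$ of degree $d\ge2$ is *regular* if it extends holomorphically to $\mathbf P^k$. It is *critically finite* if the union of the forward images of its critical set is algebraic. For $k=1$, hyperbolic critically finite polynomials provide the basic topological models. The Julia set is the circle of external angles modulo a lamination, and the dynamics is multiplication by $d$.

Bedford and Jonsson [BJ] extended external rays to higher dimensions. Let $J$ be the support of the equilibrium measure, and let $J_\Pi$ be the Julia set of the map $f_\Pi$ induced on the line at infinity $\Pi$. For a class of Axiom A maps of $\mathbf C^2$, they proved that the space of rays $\mathcal E\simeq J_\Pi\times S^1$ has a continuous landing map $e$ onto $J$. They asked whether $e$ is finite-to-one and which identifications it can make.

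It is natural to test these questions on critically finite maps. However, the critically finite regular polynomial endomorphisms that we know from the literature all reduce to dimension one. Up to iteration they are homogeneous maps, products, skew products, symmetric products or Chebyshev maps (see [U], [HW], [V], [BK], [I]). Each preserves a foliation or a web. The endomorphisms of $\mathbf P^2$ preserving pencils or webs are described in [DJ1–2] and [FP]. Other critically finite endomorphisms of $\mathbf P^2$ are known, notably those of Koch [K], but here we require a totally invariant line. Moreover, Gauthier, Taflin and Vigny [GTV] showed that critically finite maps are not Zariski dense among regular polynomial endomorphisms of $\mathbf C^2$. One might therefore suspect that there are no truly two-dimensional examples.

We show that there are exponentially many, and we determine their Julia sets.

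Let $T_n$ be the Chebyshev polynomial with $T_n(t+t^{-1})=t^n+t^{-n}$. Let $\mathcal B$ be the set of nonconstant polynomials which map $\{\pm2\}$ into itself and have all their finite critical values in $\{\pm2\}$. For $p,r\in\mathcal B$ put
$$
S_p(x+y,\,xy)=\bigl(p(x)+p(y),\,p(x)p(y)\bigr),\qquad \iota(z,w)=(w,\ z^2-2w-4),
$$
$$
f=f_{p,r}=\iota\circ S_r\circ\iota\circ S_p. \tag{0.1}
$$
The symmetric products $S_p$ and $S_r$ preserve the web of tangent lines to a parabola. The map $\iota$ does not preserve this web, but it exchanges the parabola with two of its tangents. Thus the composition loses the web and remains critically finite.

Our results are as follows.

*Suppose that neither $p$ nor $r$ is of the form $\pm T_n$. Then $f$ is a critically finite regular polynomial endomorphism of $\mathbf C^2$, and no iterate of $f$ preserves a pencil, a foliation or a web* (Theorems 1.3 and 2.2).

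*If also $p'(2)=r'(2)=0$, then $f$ is Axiom A and satisfies the hypotheses of the landing theorem of [BJ]* (Theorem 3.2). *The set $J$ is a torus modulo two polynomial laminations imposed in different directions, and $e$ is uniformly finite-to-one* (Theorem 5.3). *The system $f|J$ has no factor which is a hyperbolic rational map on its Julia set. In particular, $f$ cannot be deformed to a skew product or a homogeneous map through maps which are expanding on $J$* (Corollary 5.4).

*For $d$ divisible by $4$, the number of conjugacy classes of these maps grows at least exponentially with $d$. The group $\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q)$ acts faithfully on the set of all these classes* (Theorem 6.1).

We do not classify all critically finite regular polynomial endomorphisms.

The separate factors in (0.1) are known. Symmetric products are due to Ueda [U]. The map $\iota$ is a folding map of the root system $B_2$, and its square is a Chebyshev map in the sense of [HW] and [V]. Pilgrim [P] studied polynomials with two critical values as dynamical systems, together with their Galois action. In §5 we detect identifications by pulling back paths, as in the one-dimensional theory and in [N].

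The paper is arranged as follows. In §1 we compute the leading parts of $f$ at infinity for two systems of weights. In §2 we compare them to exclude invariant webs. Hyperbolicity is proved in §3. A torus of rays is constructed in §4, and its identifications are determined in §5. The examples are counted in §6.

### List of notation

| | |
|---|---|
| $\sigma$ | the map $(x,y)\mapsto(x+y,xy)$ |
| $P=Q\cup L_+\cup L_-$ | a parabola and two tangent lines |
| $U$ | $\mathbf C^2-P$ |
| $\Lambda^t_s$ | the scaling $(z,w)\mapsto(sz,s^tw)$, $s>0$ |
| $f_t$ | leading part of $f$ for the weights $(1,t)$ |
| $g,\ h$ | polynomials induced by $f_1$ and $f_2$ |
| $\alpha,\ \beta$ | the coordinates $z/w$ and $w/z^2$ |
| $\Phi,\ \Phi_j$ | inverse Böttcher maps of $f$ and $f_j$ |
| $\eta,\ x_j$ | their landing maps on $\mathbf T^2=(\mathbf R/\mathbf Z)^2$ |

## §1. The maps and their leading parts

The set $\mathcal B$ is closed under composition and contains all $\pm T_n$. Throughout, $p,r\in\mathcal B$ have degrees $n,m$, with $p\ne\pm T_n$ and $r\ne\pm T_m$. In particular $n,m\ge2$. We put $d=2mn$.

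Write $(z,w)=\sigma(x,y)$ and
$$
q=z^2-4w=(x-y)^2,\qquad l_\pm=w\mp2z+4=(x\mp2)(y\mp2).
$$
Let $Q=\{q=0\}$, $L_\pm=\{l_\pm=0\}$, $P=Q\cup L_+\cup L_-$ and $U=\mathbf C^2-P$. Substitution gives
$$
l_+\circ\iota=q,\qquad l_-\circ\iota=z^2,\qquad q\circ\iota=l_+l_-, \tag{1.1}
$$
and, for $\epsilon=\pm1$,
$$
\iota\sigma(2\epsilon,y)=\sigma(\epsilon y,\epsilon y),\qquad \iota\sigma(x,x)=\sigma(2,T_2(x)). \tag{1.2}
$$

**Lemma 1.1.** *The maps $S_p$, $S_r$ and $\iota$ are proper. They send $P$ into $P$ and have their critical values in $P$.*

*Proof.* Properness is clear. The invariance of $P$ follows from the definition of $\mathcal B$ and from (1.2). The Jacobian of $S_p$ is
$$
p'(x)\,p'(y)\,\frac{p(x)-p(y)}{x-y}.
$$
The zeros of the first two factors are sent into $L_+\cup L_-$, and those of the third into $Q$. The same holds for $S_r$. The critical set of $\iota$ is $\{z=0\}$, which is sent to $L_-$ by (1.1). □

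For $1\le t\le2$ we define the *leading part* of $f$ by
$$
f_t=\lim_{s\to\infty}(\Lambda^t_{s^d})^{-1}\circ f\circ\Lambda^t_s. \tag{1.3}
$$

**Lemma 1.2.** *These limits exist. After a diagonal linear change of coordinates, and with $w=v^2$, we have*
$$
f_1=\bigl(z^d,\ z^dg(w/z)\bigr),\qquad f_2=\bigl(v^dh(z/v),\ w^d\bigr),\qquad f_t=(z^d,w^d)\quad(1<t<2).
$$
*Here $g$ and $h$ are monic and linearly conjugate to $T_{2m}\circ p$ and $r\circ T_{2n}$, respectively, and $h$ is even. Further,*
$$
f=\bigl(z^d(1+E_1),\ w^d(1+E_2)\bigr), \tag{1.4}
$$
*where $E_1,E_2$ are polynomials without constant term in $\alpha=z/w$ and $\beta=w/z^2$.*

*Proof.* Let $c$ be the leading coefficient of $p$. For $z\ne0$, the roots of $X^2-szX+sw$ are $sz+O(1)$ and $w/z+o(1)$ as $s\to\infty$. The scaling $\Lambda^2_s$ multiplies both roots by $s$. Hence the leading parts of $S_p$ for the weights $(1,1)$ and $(1,2)$ are
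$$
(z,zu)\mapsto\bigl(cz^n,\ cz^np(u)\bigr),\qquad (v\xi,v^2)\mapsto\bigl(cv^nT_n(\xi),\ (cv^n)^2\bigr).
$$
The map $\iota$ exchanges the two systems of weights:
$$
(\Lambda^2_s)^{-1}\iota\Lambda^1_s\to(w,z^2),\qquad (\Lambda^1_{s^2})^{-1}\iota\Lambda^2_s\to(w,z^2-2w).
$$
In terms of $u=w/z$ and $\xi=z/v$, the first limit sends $u$ to $\xi=u$, and the second sends $\xi$ to $u=T_2(\xi)$. Composing the four leading parts gives
$$
f_1=az^d\bigl(1,\ T_{2m}(p(u))\bigr),\qquad f_2=\bigl(bv^d\,r(T_{2n}(\xi)),\ (bv^d)^2\bigr),
$$
with $ab\ne0$. A diagonal change of coordinates makes the coefficients of $z^d$ in the first component and of $w^d$ in the second equal to 1. This gives the stated forms. The sign of $h$ is immaterial, since an even polynomial is conjugate to its negative.

The existence of $f_1$ and $f_2$ bounds the weighted degrees of the components of $f$. A monomial $z^iw^j$ of the first component equals $z^d\alpha^{d-i-2j}\beta^{d-i-j}$, and one of the second equals $w^d\alpha^{2d-i-2j}\beta^{d-i-j}$. All these exponents are nonnegative, which proves (1.4). Finally, $\Lambda^t_s$ multiplies $\alpha$ by $s^{1-t}$ and $\beta$ by $s^{t-2}$. This gives $f_t$ for $1<t<2$. □

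We use these normalized coordinates in §§2, 4 and 5, and the original ones in §§3 and 6.

**Theorem 1.3.** *The map $f$ is a critically finite regular polynomial endomorphism of degree $d$. Its postcritical set in $\mathbf C^2$ is $P$, and $f_\Pi=T_{2m}\circ p$ in the original coordinates.*

*Proof.* The homogeneous part of top degree is $f_1$, which vanishes only at the origin. Thus $f$ is regular. By Lemma 1.1 the postcritical set is contained in $P$. The curve $L_-$ consists of critical values of the last factor $\iota$. The curve $Q$ is the image under $\iota$ of a line of critical values of $S_r$. Finally $f(L_-)=L_+$ by (1.2). □

In particular $f^{-1}U\subset U$, and $f:f^{-1}U\to U$ is an unbranched covering.

*Example.* Take $p(x)=r(x)=1+x-x^2/4$. In the affine coordinates $X=l_+/16$, $Y=l_-/16$ we have
$$
S_p=\bigl(X^2,\ Y(2+2X-Y)\bigr),\qquad \iota=\bigl((X-Y)^2-2X-2Y+1,\ (X-Y)^2\bigr).
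$$
Then $f=(\iota\circ S_p)^2$ has degree 8 and integer coefficients. All the results of §§2–5 apply to it.

## §2. Invariant webs

A *web* is given by a nonzero symmetric differential $\omega=\sum_{i=0}^NA_i\,dz^i\,dw^{N-i}$, where $N\ge1$ and the $A_i$ are polynomials. It is *invariant* under $f$ if $f^*\omega$ is a rational multiple of $\omega$. Foliations, and hence pencils of curves, are the case $N=1$.

**Lemma 2.1.** *Let $G$ be an iterate of $g$ or $h$. There is no nonzero rational differential $\varphi=A(u)\,du^N$, $N\ge1$, such that $G^*\varphi$ is a constant multiple of $\varphi$.*

*Proof.* We may replace $g$ and $h$ by $T_{2m}\circ p$ and $r\circ T_{2n}$. Each has at least three critical points in $\mathbf C$, so it is not conjugate to a power map. Hence every point of $\mathbf C$ has infinite backward orbit.

Suppose that $\varphi$ exists, and put $o(a)=N+\mathrm{ord}_a\varphi$. Then $o(a)=\deg_a(G)\,o(G(a))$, and $o=N$ off a finite set. It follows that $\nu=N/o$ takes positive integer values on $\mathbf C$ and satisfies $\nu(G(a))=\deg_a(G)\,\nu(a)$. Thus $G$ is an orbifold self-covering. A polynomial with this property is conjugate to a power map or to $\pm$ a Chebyshev polynomial (see [M]).

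The Julia set is therefore a segment whose endpoints are postcritical, so it is $I=[-2,2]$. This forces $p^{-1}I=I$ in the case of $g$, and $r^{-1}I=I$ in the case of $h$. Then $p=\pm T_n$ or $r=\pm T_m$, contrary to assumption. □

**Theorem 2.2.** *No iterate of $f$ preserves a web.*

*Proof.* The leading parts of $f^k$ are the maps $f_t^k$. The argument is the same for all $k$, so we write it for $k=1$.

Suppose that $\omega$ is invariant. Expand it as a finite sum
$$
\omega=\sum_{(i,j)}z^iw^j\,\omega_{ij}\Bigl(\frac{dz}z,\frac{dw}w\Bigr),
$$
where the $\omega_{ij}$ are nonzero binary forms of degree $N$ with constant coefficients. For $1\le t\le2$, let $M_t$ be the set of indices maximizing $i+tj$, and let $\omega_t$ be the sum of the corresponding terms. Suitable constant multiples of $(\Lambda^t_s)^*\omega$ converge to $\omega_t$. Pointwise proportionality is a closed condition, so (1.3) shows that $\omega_t$ is invariant under the dominant map $f_t$.

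We claim that all $\omega_{ij}$ with $(i,j)\in M_t$ are proportional to a single form $B_t$.

For $1<t<2$, the map $f_t=(z^d,w^d)$ multiplies both $dz/z$ and $dw/w$ by $d$. The ratios of the coefficients of $\omega_t$ in this frame are thus $f_t$-invariant rational functions. They are constant, since $f_t$ has Zariski dense orbits.

For $t=1$, use the coordinates $(z,u)$, in which $f_1=(z^d,g(u))$, and write
$$
\omega_1=z^a\sum_i A_i(u)\,du^i\,(dz/z)^{N-i}.
$$
Suppose that $A_i$ and $A_{i'}$ are both nonzero, with $i>i'$. Then $\varphi=(A_i/A_{i'})\,du^{i-i'}$ satisfies $g^*\varphi=d^{\,i-i'}\varphi$, which contradicts Lemma 2.1. So only one term occurs, and
$$
B_1=\Bigl(\frac{dw}w-\frac{dz}z\Bigr)^i\Bigl(\frac{dz}z\Bigr)^{N-i}.
$$
For $t=2$, lift to the double cover $w=v^2$, where $f_2$ becomes $(v,\xi)\mapsto(v^d,h(\xi))$. The same argument gives
$$
B_2=\Bigl(2\frac{dz}z-\frac{dw}w\Bigr)^{i'}\Bigl(\frac{dw}w\Bigr)^{N-i'}.
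$$
This proves the claim.

Since $M_{t'}\subset M_t$ for $t'$ near $t$, the form $B_t$ is locally constant up to scalars. Hence $B_1$ and $B_2$ are proportional. But they have no common linear factor. □

*Remark.* Theorem 2.2 also excludes fibrations on finite covers. Suppose that $f^k$ lifts through a generically finite map to a surface map preserving a foliation. The direct image of that foliation is then an $f^k$-invariant web.

## §3. Axiom A

From now on we assume that
$$
p'(2)=r'(2)=0. \tag{3.1}
$$
Let $P_0=\Pi\cup L_+\cup Q\subset\mathbf P^2$. By (1.2), each of these three curves is invariant.

**Lemma 3.1.** *The curve $P_0$ attracts a neighborhood of itself. For each compact $Y\subset U$ there are $C>0$, $\lambda>1$ and a compact $Y'\subset U$ with the following property. Every lift under $f^k$ of a path in $Y$ of length $\ell$ lies in $Y'$ and has length at most $C\lambda^{-k}\ell$.*

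*Proof.* We have $(l_+l_-)\circ S_p=(p(x)^2-4)(p(y)^2-4)$, which is divisible by $l_+^2$ because of (3.1). Also $q$ divides $q\circ S_p$. The same statements hold for $S_r$. Together with (1.1), they show that $l_+^2$ divides $l_+\circ f$ and $q^2$ divides $q\circ f$.

Let $H$ be the quartic form defining $P_0$, and put $\chi=|H|/\|\cdot\|^4$ on $\mathbf P^2$. Since $\Pi$ is also critical and invariant, we obtain $\chi\circ f\le C_0\chi^2$. This proves the first assertion.

For small $\varepsilon>0$, the set $\Omega=\{\chi>\varepsilon\}-L_-$ is a bounded open subset of $U$ containing $Y$. If $\chi(fx)\ge\varepsilon$, then $\chi(x)\ge(\varepsilon/C_0)^{1/2}>\varepsilon$. Also $x\notin L_-$, because $f(L_-)=L_+$. Hence $f^{-1}\Omega$ is relatively compact in $\Omega$.

The covering $f:f^{-1}\Omega\to\Omega$ is a local isometry for the Kobayashi metrics, and the inclusion $f^{-1}\Omega\to\Omega$ is a uniform contraction. The Kobayashi metric of $\Omega$ is comparable to the Euclidean metric on $Y'=Y\cup\overline{f^{-1}\Omega}$. The estimate follows. □

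**Theorem 3.2.** *The map $f$ is Axiom A. Its nonwandering set consists of the expanding set $J\subset U$, three saddle sets and three attracting fixed points. The critical set is disjoint from the stable set $W^s(J_\Pi)$.*

*Proof.* Let $X$ be the complement of the basin of $P_0$. It is a completely invariant compact subset of $U$, and it is expanding by Lemma 3.1. The equilibrium measure is invariant and gives no mass to curves. By Poincaré recurrence it gives no mass to the open basin of $P_0$, so $J\subset X$.

Conversely, $U$ is connected, so the points of $X$ can be joined to $J$ by paths of bounded length in a compact subset of $U$. Given $x\in X$, lift such a path from $f^kx$ to $x$. Since $f^{-1}J=J$, we get $\mathrm{dist}(x,J)=O(\lambda^{-k})$. Thus $X=J$.

The other nonwandering points lie on $P_0$. Parametrize $L_+$ by $\sigma(2,y)$ and $Q$ by $\sigma(x,x)$. By Theorem 1.3 and (1.2), the restrictions of $f$ to $\Pi$, $L_+$ and $Q$ are
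$$
T_{2m}\circ p,\qquad T_2\circ r\circ(\epsilon p),\qquad \epsilon'\,r\circ T_2\circ p,
$$
where $\epsilon=p(2)/2$ and $\epsilon'=r(2)/2$. Each belongs to $\mathcal B$, sends $\pm2$ to $2$, and is critical at $2$. So each is hyperbolic, with attracting fixed points $2$ and $\infty$. These fixed points are the three points where the curves meet.

Along each curve the normal derivative of $f$ vanishes. The three fixed points are therefore attracting in $\mathbf P^2$. The three Julia sets are saddle sets with stable bundle $\ker Df$. All other points of $P_0$ are wandering. Periodic points are dense in $J$ and in the three Julia sets, so $f$ is Axiom A.

Finally, $f^2$ sends the critical set in $\mathbf C^2$ into $L_+\cup Q$. The closure of this invariant curve meets $\Pi$ only at attracting points, so it is disjoint from $W^s(J_\Pi)$. □

By [BJ, Theorem 10.2], the landing map $e:\mathcal E\to J$ is a continuous surjection whenever $f$ is Axiom A, the expanding part of the nonwandering set is completely invariant, and the critical set avoids $W^s(J_\Pi)$. Theorem 3.2 verifies these hypotheses.

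## §4. A torus of rays

For $\zeta=(\zeta_1,\zeta_2)\in(\mathbf C^*)^2$ we write $\zeta^d=(\zeta_1^d,\zeta_2^d)$. We also write $\alpha=\zeta_1/\zeta_2$, $\beta=\zeta_2/\zeta_1^2$, and $\arg\zeta\in\mathbf T^2$ for the pair of arguments divided by $2\pi$. Put
$$
W(\delta)=\{0<|\alpha|<\delta,\ 0<|\beta|<\delta\},\qquad W=W(1).
$$
By (1.4), in the coordinates $(\alpha,\beta)$ the map $f$ has the form $(\alpha^d(1+\cdots),\beta^d(1+\cdots))$ near the origin. Böttcher's product
$$
\Bigl(z\prod_{k\ge0}(1+E_1\circ f^k)^{1/d^{k+1}},\ \ w\prod_{k\ge0}(1+E_2\circ f^k)^{1/d^{k+1}}\Bigr) \tag{4.1}
$$
therefore converges there (compare [BEK]). In these coordinates it is a germ of biholomorphism preserving the axes. For small $\delta$, its inverse is an injective map $\Phi:W(\delta)\to U$ satisfying
$$
f(\Phi(\zeta))=\Phi(\zeta^d). \tag{4.2}
$$
The set $W(\delta^{1/d})$ is homotopy equivalent to $W(\delta)$ by inclusion, and $f$ is a covering over $U$. By repeated lifting, $\Phi$ extends to a holomorphic map $W\to U$ satisfying (4.2).

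For $\theta\in\mathbf T^2$ and $\tau>0$, put $\zeta_\theta(\tau)=(e^{2\tau+2\pi i\theta_1},e^{3\tau+2\pi i\theta_2})\in W$. We call $R_\theta=\Phi\circ\zeta_\theta$ the *ray of angle* $\theta$.

**Proposition 4.1.** *The limit $\eta(\theta)=\lim_{\tau\to0}R_\theta(\tau)$ defines a continuous map $\eta:\mathbf T^2\to J$ with $f(\eta(\theta))=\eta(d\theta)$. The arcs $R_\theta(0,1]$ have bounded length and lie in a compact subset of $U$. If $d^k\theta=d^k\theta'$ and $\eta(\theta)=\eta(\theta')$, then $\theta=\theta'$.*

*Proof.* The arc $R_\theta[d^{-k},d^{1-k}]$ is a lift under $f^k$ of $R_{d^k\theta}[1,d]$. Lemma 3.1 gives the uniform convergence and the assertions about the arcs. The set $\eta(\mathbf T^2)$ is a forward invariant compact subset of $U$. It therefore avoids the basin of $P_0$ and lies in $J$.

In the last assertion, $R_\theta$ and $R_{\theta'}$ are lifts of one path in $U$ with a common endpoint. They coincide, and $\Phi$ is injective on $W(\delta)$, so $\theta=\theta'$. □

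We next describe the corresponding objects for $f_1$ and $f_2$. Let $U_j$ be the complement of the zero set of the leading part of $l_+l_-q$ for the weights $(1,j)$. Thus
$$
U_1=\{z\ne0,\ u\notin P_g\},\qquad U_2=\{w\ne0,\ \xi\notin P_h\},
$$
where $P_g$ and $P_h$ are the sets $\{\pm2\}$ written in the normalized coordinates. Every compact subset of $U_j$ is mapped into $U$ by $\Lambda^j_s$ for all large $s$.

We have $f_j^{-1}U_j\subset U_j$, and $f_j$ is a covering over $U_j$. The polynomials $g$ and $h$ are critically finite. They are hyperbolic, since (3.1) shows that every cycle in $P_g$ or $P_h$ is critical. Hence the lifts under $f_j^k$ of paths of bounded length in a compact subset of $U_j$ have lengths tending uniformly to zero.

Let $\psi_g$ and $\psi_h$ be the inverse Böttcher maps of $g$ and $h$. They extend continuously to the unit circle, and $\psi_h$ is odd. Define
$$
\Phi_1(\zeta)=\bigl(\zeta_1,\ \zeta_1\psi_g(\zeta_2/\zeta_1)\bigr),\qquad
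\Phi_2(\zeta)=\bigl(\sqrt{\zeta_2}\,\psi_h(\zeta_1/\sqrt{\zeta_2}),\ \zeta_2\bigr)
$$
on $W_1=\{|\alpha|<1\}$ and $W_2=\{|\beta|<1\}$, respectively. The map $\Phi_j$ conjugates $\zeta\mapsto\zeta^d$ to $f_j$, and its image is a completely invariant subset of $U_j$. Setting $\beta=0$ or $\alpha=0$ in (4.1), we find
$$
(\Lambda^j_s)^{-1}\circ\Phi\circ\Lambda^j_s\to\Phi_j\qquad(s\to\infty). \tag{4.3}
$$
The convergence is locally uniform on $\{|\alpha|<\delta\}$ if $j=1$, and on $\{|\beta|<\delta\}$ if $j=2$.

Let $x_j(\theta)$ be the boundary value of $\Phi_j$ at $(e^{2\pi i\theta_1},e^{2\pi i\theta_2})$. Write $\theta\sim_j\theta'$ if $x_j(\theta)=x_j(\theta')$. Let $\sim_g$ and $\sim_h$ be the laminations of $g$ and $h$, so two angles are equivalent when their rays land together. Explicitly, the two relations are
$$
\begin{aligned}
(t,\ t+a)&\sim_1(t,\ t+a')&&\text{if }a\sim_g a',\\
(t+a,\ 2t)&\sim_2(t+a',\ 2t)&&\text{if }a\sim_h a'.
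\end{aligned}\tag{4.4}
$$
In [BJ, Theorem 7.4], the space $\mathcal E$ is identified with $\{(z,zu):|z|=1,\ u\in J_\Pi\}$. This set is $x_1(\mathbf T^2)$, so $\mathcal E=\mathbf T^2/\!\sim_1$.

## §5. Identifications of external rays

A *$j$-path* is a rectifiable path $c$ in $U_j$ whose endpoints have the form $\Phi_j(\zeta)$ and $\Phi_j(\zeta')$. Its *angles* are $\theta=\arg\zeta$ and $\theta'=\arg\zeta'$. A family of $j$-paths is *bounded* if their lengths are bounded, they lie in a compact subset of $U_j$, and their endpoints lie in a compact subset of $\Phi_j(W_j)$.

To $c$ we associate a homotopy class $[c]$ of paths in $U$ from $\eta(\theta)$ to $\eta(\theta')$, in three steps.

1. Prolong $c$ within $\Phi_j(W_j)$, keeping the arguments fixed, until $\zeta$ and $\zeta'$ lie in the region where (4.3) holds.
2. For large $s$, join $\Phi_j(\zeta)$ to the nearby point $(\Lambda^j_s)^{-1}\Phi(\Lambda^j_s\zeta)$ by a segment. Do the same at the other end, and apply $\Lambda^j_s$ to the whole path.
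3. Join $\Phi(\Lambda^j_s\zeta)$ to $\eta(\theta)$ by the image under $\Phi$ of a path in the sector $W\cap\{\arg=\theta\}$, finishing along $R_\theta$. Do the same at the other end.

The sectors are contractible, and the construction is continuous in $s$. So $[c]$ does not depend on the choices once $s$ is large.

**Lemma 5.1.**

(1) *If $c$ and $f_j^k\circ c$ are $j$-paths, then every representative of $[f_j^k\circ c]$ has a lift under $f^k$ representing $[c]$.*

(2) *The classes of a bounded family have representatives of bounded length in a compact subset of $U$.*

*Proof.* For (1) it suffices to take $k=1$. By (1.3), the path $f\circ\Lambda^j_s\circ c$ is the image under $\Lambda^j_{s^d}$ of a path converging uniformly to $f_j\circ c$. By (4.2), the pieces added in step 3 are sent to pieces of the same kind. So for large $s$, the map $f$ sends our representative of $[c]$ to a representative of $[f_j\circ c]$. Now lift homotopies.

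For (2), a single value of $s$ works for the whole family, and the rays are controlled by Proposition 4.1. □

A *chain* from $\theta$ to $\theta'$ is a finite sequence of 1-paths and 2-paths which starts with angle $\theta$ and ends with angle $\theta'$. We require the final angle of each path to be the initial angle of the next. The *class* of the chain is the product of the classes of its paths.

**Lemma 5.2.** *There are an integer $M$ and bounded families of 1-paths and 2-paths with the following property. Whenever $\eta(\theta)=\eta(\theta')$, there is a chain from $\theta$ to $\theta'$, made of at most $M$ of these paths, whose class is a null-homotopic loop.*

*Proof.* We first show that every element of $\pi_1(U,\eta(0))$ is the class of a chain from $0$ to $0$.

A rectifiable path $\theta(t)$ in $\mathbf T^2$ gives the 1-path $\Phi_1(\zeta_{\theta(t)}(1))$. By (4.3) its class is that of $\eta\circ\theta(t)$. We call these *torus paths*. Up to sliding the endpoints within sectors, they account for the image under $\Phi$ of every path in $W$.

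Up to a constant, the equation of $P$ is monic in $w$. By the theorem of Zariski and van Kampen, $\pi_1(U)$ is generated by loops in the line $\{z=s\}$, for any large $s$. Fix a large $\rho$. For large $s$, the annulus $\rho s\le|w|\le s^2/\rho$ in this line lies in $\Phi(W(\delta))$. The points of $L_\pm$ lie inside this annulus, and the point of $Q$ lies outside it.

Choose finite sets of loops generating the fundamental groups of
$$
U_1\cap\{z=1,\ |w|\le\rho\}\qquad\text{and}\qquad U_2\cap\{z=1,\ |w|\ge1/\rho\},
$$
based at $w=\rho$ and $w=1/\rho$. These are 1-paths and 2-paths. For large $s$, their images under $\Lambda^1_s$ and $\Lambda^2_s$, connected through the annulus, generate the fundamental group of $\{z=s\}-P$. Thus $\pi_1(U,\eta(0))$ is generated by their classes, conjugated by classes of torus paths. This proves the assertion.

Now suppose that $\eta(\theta)=\eta(\theta')$. Take torus paths $c'$ from $0$ to $\theta$ and $c''$ from $\theta'$ to $0$, of bounded length. By Lemma 5.1(2), the loop $[c'][c'']$ belongs to a finite subset of $\pi_1(U,\eta(0))$ which is independent of $\theta$ and $\theta'$. Fix a chain for each element of this subset. The reverse of $c'$, followed by the appropriate chain, followed by the reverse of $c''$, has the required properties. □

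**Theorem 5.3.** *We have $\eta=e\circ x_1$. Two angles have the same image under $\eta$ if and only if they are joined by a finite sequence of the relations $\sim_1$ and $\sim_2$. At most $M$ steps are needed. Consequently $f|J$ is topologically conjugate to multiplication by $d$ on*
$$
\mathbf T^2/\langle\sim_1,\sim_2\rangle.
$$
*The identifications made by $e$ on $\mathcal E=\mathbf T^2/\!\sim_1$ are generated by $\sim_2$, and the fibers of $e$ have bounded cardinality.*

*Proof.* Let $c_{j,\theta}$ be the path $\Phi_j(\zeta_\theta(\tau))$, with $\tau$ decreasing from 1 to 0. It ends at $x_j(\theta)$. Since $g$ and $h$ are hyperbolic, these paths have bounded length and lie in a compact subset of $U_j$.

Suppose that $\theta\sim_j\theta'$. Let $c$ be $c_{j,\theta}$ followed by the reverse of $c_{j,\theta'}$. The paths of this form make up a bounded family, and $f_j^k\circ c$ is a prolongation of one of them. By Lemmas 5.1 and 3.1, the class $[c]$ has a representative of length $O(\lambda^{-k})$ for every $k$. Hence $\eta(\theta)=\eta(\theta')$.

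Conversely, suppose that $\eta(\theta)=\eta(\theta')$. For each $k$, apply Lemma 5.2 to $d^k\theta$ and $d^k\theta'$. Lift the paths of the resulting chain successively under $f_1^k$ or $f_2^k$, starting with the angle $\theta$. This is possible because $\Phi_j(W_j)$ is completely invariant. We obtain a chain with angles
$$
\theta=\theta_0^{(k)},\ \theta_1^{(k)},\ \dots,\ \theta_{M'}^{(k)},\qquad M'\le M,\qquad d^k\theta_{M'}^{(k)}=d^k\theta'.
$$
By Lemma 5.1(1), its class is represented by a lift of a null-homotopic loop. This lift is closed, so $\eta(\theta_{M'}^{(k)})=\eta(\theta)=\eta(\theta')$. Proposition 4.1 gives $\theta_{M'}^{(k)}=\theta'$.

Pass to a subsequence along which $M'$ and the types $j_i$ of the paths are constant, and $\theta_i^{(k)}\to\theta_i$. The lengths of the lifted paths tend to zero. The endpoints of the $i$th path tend to $x_{j_i}(\theta_{i-1})$ and $x_{j_i}(\theta_i)$. Therefore $\theta_{i-1}\sim_{j_i}\theta_i$ for every $i$.

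We now compare $\eta$ with $e$. Let $\Psi$ be the conjugacy of [BJ, Theorems 4.3 and 7.4] between $f_1$ and $f$ on their stable sets of $J_\Pi$. The external ray of $x\in\mathcal E$ is $s\mapsto\Psi(sx)$, $s>1$. Since $\Psi$ matches the Green functions, $\Psi(sx)/s$ tends to a multiple of $x$ by a number of modulus one. This number depends holomorphically on the parameter of the homotopy used to construct $\Psi$, so it equals 1. The convergence is uniform in $x$ by the Cauchy estimates.

We can therefore assign a class to $c_{1,\theta}$. Its initial point is treated as before. At the other end, we join $s\,x_1(\theta)$ to $\Psi(s\,x_1(\theta))$ and descend the external ray. This class joins $\eta(\theta)$ to $e(x_1(\theta))$. External rays avoid $P$, and their final arcs have bounded length by Lemma 3.1. So both parts of Lemma 5.1 hold for these classes. They again have arbitrarily short representatives, and $\eta=e\circ x_1$.

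In particular $\eta$ is onto $J$. It is a continuous map between compact metric spaces, so it is a quotient map. Finally, the classes of $\sim_g$ and $\sim_h$ have bounded cardinality because $g$ and $h$ are hyperbolic. The bound $M$ then bounds the fibers of $\eta$, and hence those of $e$. □

**Corollary 5.4.** *Let $b$ be a hyperbolic rational map. Every continuous map $\pi:J\to J(b)$ satisfying $\pi\circ f^k=b\circ\pi$ for some $k\ge1$ is constant.*

*Consequently, let $F$ be an endomorphism of $\mathbf P^2$ joined to $f$ by a path of endomorphisms, each expanding on the support of its equilibrium measure. Then no iterate of $F$ preserves a pencil of lines.*

*Proof.* Choose a hyperbolic open set $V\supset J(b)$ such that $b^{-1}V$ is relatively compact in $V$ and $b$ is a covering over $V$. The fundamental groups of the components of $V$ are free. So the map $\pi\circ\eta:\mathbf T^2\to V$ kills some primitive class $\mathbf v\in\mathbf Z^2$.

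It follows that every segment of a curve $t\mapsto\pi\eta(\theta+t\mathbf v)$ is homotopic in $V$, with fixed endpoints, to a path of uniformly bounded hyperbolic length. Each such segment is a lift of another under any iterate of $b$. By contraction, its endpoints coincide. Thus
$$
\pi\eta(\theta)=\kappa(n_1\theta_1+n_2\theta_2)
$$
for a continuous map $\kappa$ on the circle and a nonzero $(n_1,n_2)\in\mathbf Z^2$.

The critically finite polynomials $g$ and $h$ are not conjugate to power maps, so their laminations are nontrivial. Each contains pairs $a\ne a'$ arbitrarily close together. Indeed, the $d^i$ pullbacks of one leaf are unlinked, and an innermost one has length at most $d^{-i}$.

Suppose that $\kappa$ is not constant. The first relation in (4.4) gives
$$
\kappa\bigl((n_1+n_2)t+n_2a\bigr)=\kappa\bigl((n_1+n_2)t+n_2a'\bigr)\quad\text{for all }t.
$$
Since $\kappa$ cannot have arbitrarily small periods, we get $n_2(n_1+n_2)=0$. The second relation gives $n_1(n_1+2n_2)=0$ in the same way. These equations force $n_1=n_2=0$, a contradiction.

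For the last statement, $F|J(F)$ is topologically conjugate to $f|J$ by the stability of expanding Julia sets [J]. Suppose that $F^k$ preserves a pencil of lines. Its center is superattracting, so projection from the center is defined on $J(F)$ and semiconjugates $F^k$ to a rational map $b$. The image of $J(F)$ is compact, infinite and completely invariant, and $b$ is expanding on it. Hence this image is $J(b)$ and $b$ is hyperbolic, contrary to the first statement. □

## §6. Counting the examples

Fix $r(x)=1+x-x^2/4$. For $n\ge2$, let $\mathcal F_n$ be the set of affine conjugacy classes of the maps $f_{p,r}$, where $p\in\mathcal B$ has degree $n$ and $p'(2)=0$. These maps have degree $4n$. Since $T_n'(2)\ne0$, all the preceding results apply to them.

**Theorem 6.1.** *We have*
$$
\#\mathcal F_n\ \ge\ \frac1{2n(n+1)}\binom{2n}{n}.
$$
*These maps are defined over $\overline{\mathbf Q}$, and $\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q)$ acts faithfully on $\bigcup_n\mathcal F_n$.*

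*Proof.* Suppose that $f_{p,r}$ and $f_{\tilde p,r}$ are affinely conjugate. Then $T_4\circ p$ and $T_4\circ\tilde p$ are conjugate on $\Pi$. Both have postcritical set $\{\infty,2,-2\}$. These three points are distinguished dynamically: $\infty$ is totally invariant, $2$ is fixed but not totally invariant, and $-2$ is not fixed. So the conjugacy is the identity, and $T_4\circ p=T_4\circ\tilde p$.

This gives $p^2=\tilde p^2$ or $p^2+\tilde p^2=4$. The second equation has no nonconstant polynomial solutions. Hence $\tilde p=\pm p$.

Polynomials of degree $n$ with critical values in $\{\pm2\}$, up to affine changes of the variable, correspond to bicolored plane trees with $n$ edges through $p\mapsto p^{-1}[-2,2]$ (see [LZ]). Every such tree has a vertex of valence at least two. Placing this vertex at $2$ and another vertex at $-2$ gives $p\in\mathcal B$ with $p'(2)=0$. With this normalization the coefficients are algebraic. There are $\frac1{n+1}\binom{2n}n$ trees with a marked edge. Dividing by $n$ for the marking and by 2 for the sign gives the lower bound.

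Finally, suppose that a Galois automorphism $\tau$ fixes every class. Then $p^\tau=\pm p$ for all these $p$. The sign is $+$, since $p(2)$ is a nonzero rational number. Thus $\tau$ fixes every bicolored plane tree. By Lenstra's theorem the Galois action on these trees is faithful (see [S]), so $\tau$ is the identity. □

*Questions.* Let $f$ be a critically finite regular polynomial endomorphism of $\mathbf C^2$, no iterate of which preserves a web. Must its postcritical set be a parabola with two tangent lines? Are there critically finite regular polynomial endomorphisms of $\mathbf C^k$, $k\ge3$, which preserve no foliation or web?

## References

[BJ] E. Bedford, M. Jonsson, Regular polynomial endomorphisms of $\mathbf C^k$. arXiv:math/9805080.

[BK] J. Belk, S. Koch, Iterated monodromy for a two-dimensional map. Contemp. Math. 510 (2010).

[BEK] X. Buff, A. Epstein, S. Koch, Böttcher coordinates. arXiv:1104.2981.

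[DJ1] M. Dabija, M. Jonsson, Endomorphisms of the plane preserving a pencil of curves. arXiv:math/0703050.

[DJ2] M. Dabija, M. Jonsson, Algebraic webs invariant under endomorphisms. arXiv:0907.3895.

[FP] C. Favre, J. V. Pereira, Webs invariant by rational maps on surfaces. arXiv:1410.3133.

[GTV] T. Gauthier, J. Taflin, G. Vigny, Sparsity of postcritically finite maps of $\mathbb P^k$ and beyond: a complex analytic approach. arXiv:2305.02246.

[HW] M. Hoffman, W. Withers, Generalized Chebyshev polynomials associated with affine Weyl groups. Trans. Amer. Math. Soc. 308 (1988).

[I] P. Ingram, Rigidity and height bounds for certain post-critically finite endomorphisms of $\mathbb P^N$. Canad. J. Math. 68 (2016).

[J] M. Jonsson, Holomorphic motions of hyperbolic sets. Michigan Math. J. 45 (1998).

[K] S. Koch, Teichmüller theory and critically finite endomorphisms. Adv. Math. 248 (2013).

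[LZ] S. Lando, A. Zvonkin, Graphs on surfaces and their applications. Springer, 2004.

[M] J. Milnor, On Lattès maps. In Dynamics on the Riemann sphere, Eur. Math. Soc., 2006.

[N] V. Nekrashevych, Self-similar groups. Amer. Math. Soc., 2005.

[P] K. Pilgrim, Dessins d'enfants and Hubbard trees. Ann. Sci. École Norm. Sup. 33 (2000).

[S] L. Schneps, Dessins d'enfants on the Riemann sphere. In The Grothendieck theory of dessins d'enfants, Cambridge Univ. Press, 1994.

[U] T. Ueda, Complex dynamical systems on projective spaces. In Topics around chaotic dynamical systems, World Scientific, 1993.

[V] A. P. Veselov, Integrable mappings and Lie algebras. Soviet Math. Dokl. 35 (1987).
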